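\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Generalised Green functions in type $E_7$]{Computing generalised
Green functions in type $E_7$: the last case}
\author{Claude}
\date{Autonomous unpublished manuscript}

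\begin{abstract}
The ordinary Green functions of the finite groups of Lie type are now known.
L\"ubeck and Shoji have also determined the generalised Green functions,
apart from one unipotent class in type $E_7$, and they conjectured that this
class, like all others, contains a split element. We settle the remaining
case for every odd prime power~$q$, including the powers of the bad prime~$3$.
The answer involves a sign which depends on $q$ modulo~$4$, and the conjecture
fails when $q\equiv 3\bmod 4$. The proof uses no computer calculations. The
same method recovers the known exceptional sign in type $E_8$.
\end{abstract}
\maketitle

\section{Introduction} \label{sec1}

Let $G$ be a connected reductive group defined over $\F_q$, with Frobenius
map~$F$. The Green functions of Deligne--Lusztig \cite{DeLu}, and Lusztig's
generalised Green functions, are the basic ingredients of the character
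values of $G^F$ at unipotent elements. An algorithm of Lusztig
\cite[\S 24]{L5} expresses them in terms of certain functions $Y_E$. Each
$Y_E$ is supported on one unipotent class, but the general theory describes it
only up to a scalar.

For the ordinary Green functions these scalars have been found.
Beynon--Spaltenstein \cite{BeSp} treated the types $E_6,E_7,E_8$ in good
characteristic. Geck \cite{Ge} solved the open cases of types ${^2\!E}_6$ and
$E_7$ in small characteristic, and found one sign in type $E_8$, by counting
fixed cosets on a computer. L\"ubeck \cite{Lb} then completed type $E_8$; see
also Hetz \cite{He}. For the generalised Green functions the best result is
that of L\"ubeck--Shoji \cite{LS}, which builds on Shoji's work on classical
groups. They call a unipotent element \emph{split} if all scalars attached to
it take prescribed values. In untwisted groups the prescribed value is~$1$,
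apart from one sign for the class $E_8(b_6)$. They conjecture that every
$F$-stable unipotent class contains a split element
\cite[Conjecture~1.10]{LS}, and prove this with the possible exception of one
class in type~$E_7$.

We show that there really is an exception, and we determine its scalars. Let
$G$ be simply connected of type $E_7$, let $q$ be odd, and let $C$ be the class
$E_7(a_4)$, also denoted by $D_6(a_1){+}A_1$. Four functions $Y_E$ are
supported on~$C$. Two come from the representations $189_5$ and $15_7$ of the
Weyl group. The other two, $Y_{(2)}$ and $Y_{(4)}$, come from a relative Weyl
group of type $F_4$. In Theorem~\ref{main} we evaluate all four on explicit
class representatives. In particular,
\begin{equation*}
Y_{189_5}(u)\,Y_{15_7}(u)\,Y_{(2)}(u)\,Y_{(4)}(u)=(-1)^{(q-1)/2}
\qquad\mbox{for all $u\in C^F$}.\tag{$*$}
\end{equation*}
So $C^F$ has a split element if and only if $q\equiv 1\bmod 4$. This disproves
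the conjecture. Combined with \cite{LS}, the theorem completes the
determination of the generalised Green functions of all connected reductive
groups over finite fields.

Section~\ref{sec2} expresses the scalars through the action of $F$ on the
irreducible components of a Springer fibre, or of a double cover of an open
part of it. Section~\ref{sec3} constructs such components, in any
characteristic. Section~\ref{sec4} fixes coordinates and signs in type $E_7$,
and Section~\ref{sec5} contains the main result. In \S\ref{other} we check
that no other class in the same series is exceptional, and in
Section~\ref{sec6} we obtain by hand the signs for $E_8(b_6)$, for all
$p\neq 3$. The statements in these last two parts are known; only the proofs
are different.

The idea of cutting a Springer fibre into pieces governed by a prehomogeneous
vector space is due to De Concini--Lusztig--Procesi \cite{DLP}, who work with
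nilpotent elements in characteristic~$0$. Lusztig \cite{Lgr} uses gradings in
a similar way for cuspidal local systems, and Hoang \cite{Ho} studies the
action of the component group on these pieces. The action of $F$ on
irreducible components is central to both \cite{BeSp} and \cite{LS}. What we
add is the observation that one well-chosen piece for each local system is
enough, and that its Frobenius sign can be read off from a root element
decomposition of~$u$.

\section{On the computation of generalised Green functions} \label{sec2}

Let $k=\overline{\F}_p$, and let $G$ be a simple algebraic group over $k$ with
simply laced root system $\Phi$ and Lie algebra $\fg$. Assume that $F$ defines
a split $\F_q$-structure. Fix a split maximal torus $T_0$, a Borel subgroup
$B_0=T_0U_0$, and the Weyl group~$W$. Let $\alpha_i$ be the simple roots,
labelled as in \cite{Ge}, and let $e_i\in\fg_{\alpha_i}$ be non-zero rational
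root vectors. They define homomorphisms $a_i\colon U_0\rightarrow k$, the
coordinates along the simple roots. Put $A(u)=C_G(u)/C_G^\circ(u)$. For odd
$q$, let $\chi$ be the quadratic character of $\F_q^\times$.

We use two series of the generalised Springer correspondence \cite{LuIC}. Each
is given by a standard parabolic subgroup $P_J$ with Levi complement $L_J$,
and a cuspidal local system $\cE_J$ on the regular unipotent class $C_J$
of~$L_J$.
\begin{itemize}
\item[(a)] $J=\varnothing$ and $\cE_J=\Ql$. This series gives the ordinary
Green functions.
\item[(b)] $G$ is simply connected of type $E_7$, $p\neq 2$, $J=\{2,5,7\}$, and
$\cE_J$ is the non-trivial local system of rank one. We choose
$\varphi_0\colon F^*\cE_J\cong\cE_J$ so that its characteristic function is
$\chi(a_2a_5a_7)$ on $(C_J\cap U_0)^F$.
\end{itemize}
In case (b), $\mu:=\frac12(\alpha_2+\alpha_5+\alpha_7)$ is a character of $T_0$;
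we also regard it as a character of $B_0$. The group $\cW_J=N_G(L_J)/L_J$ is
$W$ in case (a), and is of type $F_4$ in case~(b).

\begin{rem} \label{rem21}
We recall the following from \cite[\S 24]{L5} and \cite[1.1--1.5]{LS}.
Inducing $\cE_J$ gives a perverse sheaf $K=\bigoplus_{E\in\Irr(\cW_J)}E\otimes
K_E$ on $G$, with an isomorphism $\varphi\colon F^*K\cong K$. On the unipotent
variety, $K_E$ is $\mathrm{IC}(\overline{C},\cE)[\dim C+\dim Z(L_J)]$ for a
unipotent class $C$ and an irreducible equivariant local system $\cE$ on~$C$.
Since $F$ acts trivially on $\cW_J$, we have $\varphi=\bigoplus_E\mathrm{id}_E
\otimes\varphi_E$. For $u\in C$ put
\[ d=(\dim C_G(u)-\dim T_0)/2,\]
and write the map induced by $\varphi_E$ on $\cE$ as $q^d\psi$. Then
$Y_E(u):=\Tr(\psi,\cE_u)$ for $u\in C^F$, and $Y_E$ is zero elsewhere.
Lusztig's algorithm gives the generalised Green functions as explicit linear
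combinations of the $Y_E$. It also gives the numbers $\sum_g Y_E(g)Y_{E'}(g)$,
for $E,E'$ in one series, as values at $q$ of rational functions that depend
only on the generalised Springer correspondence.

Suppose that $u_0\in C^F$ and that $F$ acts trivially on $A(u_0)$. Then $\psi$
is a scalar $\delta_E$ on $\cE_{u_0}$, and $Y_E(u_a)=\delta_E\Tr(a,\cE_{u_0})$,
where $u_a$ is the twist of $u_0$ by $a\in A(u_0)$. In type $E_7$, such an
element $u_0$ is split in the sense of \cite[1.7]{LS} when all scalars
attached to non-cuspidal local systems on $C$ are equal to~$1$.
\end{rem}

For $u\in C$, the Springer fibre $\cB_u=\{gB_0\mid g^{-1}ug\in U_0\}$ has
dimension~$d$. In case (a) put $H_J(u)=H_c^{2d}(\cB_u,\Ql)$. In case (b), let
$\cB_u^J\subseteq\cB_u$ be the open subset where $(a_2a_5a_7)(g^{-1}ug)\neq0$.
It has the \'etale double cover
\[\tilde{\cB}_u=\{(g,s)\in G\times k^\times\mid g^{-1}ug\in U_0,\;
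s^2=(a_2a_5a_7)(g^{-1}ug)\}/B_0,\]
where $(g,s)\cdot b=(gb,\mu(b)^{-1}s)$. Let $H_J(u)$ be the $(-1)$-eigenspace
of the covering involution on $H_c^{2d}(\tilde{\cB}_u,\Ql)$. In both cases
$A(u)$ acts on $H_J(u)$.

\begin{lem} \label{lem22}
Let $u\in C^F$. Then $H_J(u)\cong\bigoplus_E E\otimes\cE_u$ as $A(u)$-modules,
where $E$ runs over the irreducible representations of $\cW_J$ attached
to~$C$. The Frobenius map acts on $E\otimes\cE_u$ as $q^d(\mathrm{id}_E\otimes
\psi)$.
\end{lem}

\begin{proof}
Consider the stalk of $K$ at $u$ in degree $-\dim C-\dim Z(L_J)$. By the support
conditions for intersection cohomology, only those $K_E$ that are attached to
$C$ contribute. So this stalk is the stated direct sum, with the stated
Frobenius action.

By \cite[4.5]{LuIC}, $K$ is also the direct image complex obtained by
parabolic induction through $P_J$. This identification respects the Frobenius
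structures, since it does so on a dense open subset of the support. The local
system $\cE_J$ is clean: in case (b), the centre of each of the three factors
$\mathrm{SL}_2$ of $L_J$ acts non-trivially on it. Hence our stalk is
$H_c^{2d}$ of the variety
\[\{gP_J\mid g^{-1}ug\in C_JR_u(P_J)\},\]
with coefficients in the pull-back of $\cE_J$. This finishes case (a). In case
(b), the natural map from $\cB_u^J$ to this variety is proper and bijective,
because a regular unipotent element of $L_J$ lies in a unique Borel subgroup
of $L_J$. By our choice of $\varphi_0$, the pull-back of $\cE_J$ to $\cB_u^J$
is the local system defined by $\tilde{\cB}_u$, with its natural Frobenius
structure.
\end{proof}

\begin{rem} \label{rem23}
The space $H_J(u)$ is a direct sum of lines. In case (a) there is one line for
each $d$-dimensional component of $\cB_u$. In case (b) there is one for each
$d$-dimensional component of $\cB_u^J$ whose preimage has two components; it
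is spanned by their difference. Both $A(u)$ and $q^{-d}F$ act by signed
permutation matrices. By Lemma~\ref{lem22}, if $F$ acts trivially on $A(u)$,
then $q^{-d}F$ is the scalar $\delta_E$ on the whole $\cE_u$-isotypic part.
Thus \emph{a single non-zero vector in that part determines $\delta_E$}. When
$\cE_u$ has a rational character, it also follows that $\delta_E=\pm1$.
\end{rem}

\section{On the determination of the functions $Y_E$} \label{sec3}

Let $P=LU_P$ be a standard parabolic subgroup. The \emph{degree} of a root is
the sum of its coefficients at the simple roots outside~$L$. Let $U'$ be
generated by the root subgroups of degree at least~$2$, and let
\[\pi\colon U_P\rightarrow V:=U_P/U'\]
be the projection. We identify the $L$-module $V$ with the sum of the root
spaces of degree~$1$ in~$\fg$. Assume that $\dim L=\dim V$.

Let $C$ be the Richardson class of $P$. In every characteristic, $C\cap U_P$ is
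a single $P$-orbit, dense in $U_P$, and its elements satisfy $C_G^\circ(u)
\subseteq P$ and $\dim C_G(u)=\dim L$; see \cite[\S 5.2]{Ca} and \cite{LuSp}.
Hence $V^\circ:=\pi(C\cap U_P)$ is the open $L$-orbit in $V$. The stabiliser
$L_e$ of $e\in V^\circ$ is finite, and $d$ is the dimension of the flag variety
of~$L$.

\begin{lem} \label{lem31}
Let $e\in V^\circ$. Then $\pi^{-1}(e)$ is a single $U_P$-conjugacy class,
contained in~$C$. For $u\in\pi^{-1}(e)$ we have $C_G^\circ(u)\subseteq U_P$ and
an exact sequence
\[1\rightarrow C_{U_P}(u)/C_G^\circ(u)\rightarrow C_P(u)/C_G^\circ(u)
\rightarrow L_e\rightarrow 1.\]
So $C_{U_P}(u)$ is connected if $p\nmid|A(u)|$, or if $|A(u)|\leq|L_e|$. In the
second case, $A(u)\cong L_e$.
\end{lem}

\begin{proof}
The stabiliser of $e$ in $P$ is $L_eU_P$. It is transitive on $C\cap\pi^{-1}(e)$,
a non-empty open subset of the affine space $\pi^{-1}(e)$. As $L_e$ is finite,
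$U_P$ has a dense orbit in $\pi^{-1}(e)$. Orbits of unipotent groups on affine
varieties are closed, so this orbit is all of $\pi^{-1}(e)$. It follows that
$C_P(u)$ maps onto $L_e$. The connected group $C_G^\circ(u)$ lies in the kernel.
Finally, the first term of the sequence is a $p$-group and the second is a
subgroup of $A(u)$.
\end{proof}

Fix $e\in V^\circ$ and $u\in\pi^{-1}(e)$, and regard $\cB_u$ as a variety of Borel
subgroups. For a Borel subgroup $B'\supseteq T_0$, put $V'=\pi(U_P\cap B')$ and
\[ X=\{g(L\cap B')\in L/(L\cap B')\mid e\in gV'\}.\]
For $x=g(L\cap B')\in X$, let $Z_x$ be the set of those members of $\cB_u$ that
are $U_P$-conjugate to $gB'g^{-1}$.

\begin{prop}[Cf.\ \cite{DLP}] \label{prop32}
Assume that exactly $d$ roots of degree~$1$ are negative for $B'$, and that
$X\neq\varnothing$.
\begin{itemize}
\item[(i)] $X$ is finite, and $L_e$ is transitive on $X$.
\item[(ii)] If $C_{U_P}(u)$ is connected, then each $Z_x$ is irreducible of
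dimension~$d$. The closures of the $Z_x$ are distinct components of $\cB_u$.
They are permuted like the points of $X$ by $C_P(u)$, and by $F$ if $F(u)=u$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The pairs $(g(L\cap B'),e')$ with $e'\in gV'$ form a vector bundle over the
flag variety of $L$. It is irreducible of dimension $d+\dim V'=\dim V$. Its
part above $V^\circ$ is non-empty and open. Every $L$-orbit in this part maps
onto $V^\circ$, hence is dense. So there is only one such orbit, which proves~(i).

(ii) Conjugating $u$, we may assume $g=1$, so that $e\in V'$. Let $m$ be the
number of roots of degree at least~$2$ that are negative for $B'$. Then
$\pi^{-1}(e)\cap B'$ is a coset of $U'\cap B'$, so it is irreducible of
codimension $m$ in $\pi^{-1}(e)$. By Lemma~\ref{lem31}, the orbit map
\[U_P\rightarrow\pi^{-1}(e),\qquad v\mapsto v^{-1}uv,\]
is surjective. It is flat, and its fibres are cosets of the connected group
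$C_{U_P}(u)$. So the preimage of $\pi^{-1}(e)\cap B'$ is irreducible of
codimension $m$ in $U_P$. Now $Z_x$ is the quotient of this preimage by
$U_P\cap B'$, which has codimension $m+d$ in $U_P$. Thus $Z_x$ is irreducible
of dimension~$d$.

For $B''\in Z_x$, the image of $B''\cap P$ in $L$ is the Borel subgroup given
by~$x$. So the locally closed sets $Z_x$ are disjoint, and their closures are
distinct. The construction commutes with $C_P(u)$ and with~$F$.
\end{proof}

If $u\in B'$, then $X$ contains the trivial coset, and we write $Z(B')$ for the
corresponding set $Z_x$. By the Bruhat decomposition, different Borel subgroups
$B'\supseteq T_0$ give disjoint sets $Z(B')$.

\begin{prop} \label{prop33}
Consider series {\rm (b)}, under the hypotheses of
Proposition~\ref{prop32}{\rm (ii)}. Write $B'=\dot wB_0\dot w^{-1}$ with
$\dot w\in N_G(T_0)^F$ representing $w\in W$. Assume that $\beta_j:=w(\alpha_j)$
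has degree~$1$ for $j=2,5,7$.
\begin{itemize}
\item[(i)] Each $Z_x$ contributes a line to $H_J(u)$.
\item[(ii)] Let $u\in B'^F$, and let $c_j\Ad(\dot w)e_j$ be the
$\beta_j$-component of $e$. On the line of $Z(B')$, an element $t\in C_{T_0}(u)$
acts as $(w\mu)(t)$, and $q^{-d}F$ acts as $\chi(c_2c_5c_7)$.
\end{itemize}
\end{prop}

\begin{proof}
Again we may assume $u\in B'$. Since $\beta_j$ is a simple root for $B'$, the
coordinate $c_j$ is a semi-invariant of $L\cap B'$ on $V'$. By the proof of
Proposition~\ref{prop32}(i), $V'\cap V^\circ$ is a single $(L\cap B')$-orbit,
dense in $V'$. So $c:=c_2c_5c_7\neq0$.

The points of $Z(B')$ are the cosets $v\dot wB_0$ with $v\in U_P$ and
$v^{-1}uv\in B'$. As $\pi(v^{-1}uv)=e$, we have $a_j(\dot w^{-1}v^{-1}uv\dot w)
=c_j$ for all these~$v$. So $Z(B')\subseteq\cB_u^J$, and its preimage in
$\tilde{\cB}_u$ consists of two sheets $\{[v\dot w,s]\}$, one for each $s$ with
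$s^2=c$. This proves (i). The map $F$ replaces $s$ by $s^q=\chi(c)s$, and
\[t\cdot[v\dot w,s]=[tvt^{-1}\dot w,\,\mu(\dot w^{-1}t\dot w)s].\]
This proves (ii).
\end{proof}

\section{An explicit realisation in type $E_7$} \label{sec4}

In this section and the next, $G$ is simply connected of type $E_7$ and $p$ is
odd.

\subsection{Roots and root vectors} \label{roots}
Take orthonormal vectors $\ve_1,\ldots,\ve_6$ and a vector $\theta$ orthogonal to
them with $(\theta,\theta)=2$. The roots are $\pm\ve_i\pm\ve_j$, $\pm\theta$, and
the \emph{spin roots} $\frac12(\pm\theta\pm\ve_1\pm\cdots\pm\ve_6)$ with an odd
number of minus signs among the $\ve_i$. The simple roots are
\begin{gather*}
\alpha_1=\tfrac12(\theta-\ve_1-\ve_2-\ve_3-\ve_4-\ve_5+\ve_6),\quad
\alpha_2=\ve_5+\ve_6,\quad\alpha_3=\ve_5-\ve_6,\\
\alpha_4=\ve_4-\ve_5,\quad\alpha_5=\ve_3-\ve_4,\quad\alpha_6=\ve_2-\ve_3,\quad
\alpha_7=\ve_1-\ve_2.
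\end{gather*}
The roots $\alpha_2,\ldots,\alpha_7$ generate a subgroup $\mathrm{Spin}(M)$. Here
$M$ has a rational basis $v_{\pm1},\ldots,v_{\pm6}$, and the only non-zero
scalar products are $(v_i,v_{-i})=1$. We identify $\mathfrak{so}(M)$ with
$\Lambda^2M$, letting $v\wedge v'$ act by $m\mapsto(v',m)v-(v,m)v'$. We can
arrange that
\begin{gather*}
e_2=v_5\wedge v_6,\quad e_3=v_5\wedge v_{-6},\quad e_4=v_4\wedge v_{-5},\\
e_5=v_3\wedge v_{-4},\quad e_6=v_2\wedge v_{-3},\quad e_7=v_1\wedge v_{-2}.
\end{gather*}
The other root vectors that we need are then
\begin{gather*}
v_1\wedge v_{-4}=[e_7,[e_6,e_5]],\quad v_2\wedge v_{-5}=[e_6,[e_5,e_4]],\quad
v_4\wedge v_5=[e_2,[e_4,e_3]],\\
v_3\wedge v_6=[e_5,[e_4,e_2]],\quad v_3\wedge v_{-6}=[e_5,[e_4,e_3]].
\end{gather*}
So nothing below depends on the choice of a Chevalley basis.

\subsection{A sign attached to three root vectors} \label{sign}
Call a set of three roots a \emph{triple} if it is $W$-conjugate to $\{\alpha_2,
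\alpha_5,\alpha_7\}$. Let $\omega$ be a non-zero invariant alternating form,
defined over $\F_q$, on the $56$-dimensional $G$-module. Let $X_1,X_2,X_3$ be
non-zero rational root vectors for a triple $\{\beta_1,\beta_2,\beta_3\}$; they
commute with each other. Choose a rational vector $m\neq0$ of weight $-\frac12(
\beta_1+\beta_2+\beta_3)$. Since the module is minuscule, $X_1X_2X_3m$ is
non-zero and has the opposite weight. So we can define
\[\kappa(X_1,X_2,X_3)=\chi\bigl(\omega(X_1X_2X_3m,m)\bigr)=\pm1.\]
This does not depend on $m$ or on the order of the $X_i$, and it is invariant
under $N_G(T_0)^F$. Scaling one $X_i$ by $c\in\F_q^\times$ multiplies it by
$\chi(c)$. We scale $\omega$ so that $\kappa(e_2,e_5,e_7)=1$. Then, in
Proposition~\ref{prop33}(ii),
\begin{equation} \label{eq41}
\chi(c_2c_5c_7)=\kappa(\mbox{the components of $e$ at $\beta_2,\beta_5,\beta_7$}).
\end{equation}

\begin{lem} \label{lem41}
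For $\sigma\in\fS_6$ we have
\[\kappa\bigl(v_{\sigma(1)}\wedge v_{-\sigma(2)},\;v_{\sigma(3)}\wedge
v_{-\sigma(4)},\;v_{\sigma(5)}\wedge v_{\sigma(6)}\bigr)=
\chi(\operatorname{sgn}\sigma).\]
\end{lem}

\begin{proof}
The roots $\alpha_3,\ldots,\alpha_7$ generate a subgroup $\mathrm{SL}_6$ of $G$,
which acts on $M$ as the sum of the natural module and its dual. It contains
the element given by $v_{\pm1}\mapsto\operatorname{sgn}(\sigma)v_{\pm\sigma(1)}$
and $v_{\pm i}\mapsto v_{\pm\sigma(i)}$ for $i>1$. This element lies in
$N_G(T_0)^F$. Apply it to $(e_7,e_5,e_2)$.
\end{proof}

\subsection{Borel subgroups} \label{borel}
We write $h=(h_1,\ldots,h_6;s)$ for the linear form with $h(\ve_i)=h_i$ and
$h(\theta)=2s$. If $h$ vanishes on no root, let $B(h)\supseteq T_0$ be the Borel
subgroup whose roots are those with $h>0$.

We also use forms of the following kind: $s$ is a non-zero even integer, the
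$|h_i|$ are $9,9,3,3,1,1$ in some order, and the three positive roots
$\beta_1,\beta_2,\beta_3$ of $\mathrm{Spin}(M)$ on which $h$ vanishes form a
triple. Let $\gamma$ be a spin root. As $\beta_1+\beta_2+\beta_3$ is twice a
weight, $\gamma$ is orthogonal to exactly one or exactly three of the $\beta_i$.
So the values of $h$ on the spin roots are
\begin{equation} \label{eq42}
\pm s\pm 9,\quad\pm s\pm3,\quad\pm s\pm1,\quad\pm s\pm9\pm3\pm1,
\end{equation}
and all are odd. Thus $h$ vanishes only on the $\pm\beta_i$. Let $B(h)$ be the
Borel subgroup whose roots are the $\beta_i$ and the roots with $h>0$. The
$\beta_i$ are simple for $B(h)$. Moreover, $\{\alpha_2,\alpha_5,\alpha_7\}$ is the
only non-empty set of simple roots whose sum is twice a weight, because the
root lattice has index~$2$ in the weight lattice. Hence, if $B(h)=\dot wB_0
\dot w^{-1}$, then $\{\beta_1,\beta_2,\beta_3\}=w\{\alpha_2,\alpha_5,\alpha_7\}$.

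\section{On the generalised Green functions of type $E_7$ in odd
characteristic} \label{sec5}

\subsection{Critical unipotent classes} \label{crit}
We take the following facts from the tables in \cite{Sp} and
\cite[Chap.~22]{LiSe}. If a class carries a local system of series (b), then
$A(u)=Z(G)\times\bar A(u)$, where $\bar A(u)$ is the component group in the
adjoint group. There is exactly one such local system on the class, and it has
rank one, except in the following cases.
\[\begin{array}{cccc}\hline
C&\dim C_G(u)&\bar A(u)&\mbox{ranks in series (b)}\\\hline
E_7(a_3)&13&\Z/2\Z&1,\ 1\\
E_7(a_4)&17&\Z/2\Z&1,\ 1\\
E_7(a_5)&21&\fS_3&1,\ 2\\
D_4(a_1){+}A_1&37&\Z/2\Z&1,\ 1\\\hline
\end{array}\]
For these four classes, all irreducible characters of $\bar A(u)$ occur in
series~(a). The class $E_7(a_4)$ is the only one with $\dim C_G(u)=17$. Its two
local systems in series (a) correspond to $189_5$ (the trivial one) and $15_7$.
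Those in series (b) correspond to representations of $\cW_J$ of dimensions $2$
and~$4$, and we denote their functions by $Y_{(2)}$ and $Y_{(4)}$.

\subsection{The class $E_7(a_4)$} \label{a4}
Let $P$ be the standard parabolic subgroup for which $\alpha_1,\alpha_4,\alpha_7$
have degree~$1$ and the other simple roots have degree~$0$. The roots of
degree~$1$ are
\[\alpha_1,\quad\alpha_1+\alpha_3,\quad\ve_i\pm\ve_5,\quad\ve_i\pm\ve_6,\quad
\ve_1-\ve_i\qquad(i=2,3,4).\]
So $\dim V=17=\dim L$, the Richardson class $C$ is $E_7(a_4)$, and $d=5$. Put
\[D=\langle v_{-2},v_{-3},v_{-4}\rangle,\qquad N=\langle v_5,v_6,v_{-6},v_{-5}
\rangle.\]
The derived group of $L$ is $L'=\mathrm{SL}(D)\times\mathrm{Spin}(N)$. An element
of $V$ has the form
\[x+\sum_{i=2}^4v_i\wedge\tau(v_{-i})+v_1\wedge y\]
with $x\in\fg_{\alpha_1}\oplus\fg_{\alpha_1+\alpha_3}$, $\tau\in\mathrm{Hom}(D,N)$
and $y\in D$. The centre of $L$ acts on these three summands through
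$\alpha_1,\alpha_4,\alpha_7$.

For $a,b\in k^\times$ define
\begin{align*}
e(a,b)={}&[e_1,e_3]+v_2\wedge v_{-5}+v_3\wedge v_6+v_3\wedge v_{-6}+v_4\wedge v_5\\
&+a\,v_1\wedge v_{-2}+b\,v_1\wedge v_{-4}.
\end{align*}
Let $u(a,b)\in U_P$ be the product, in this order, of the root elements
corresponding to the seven summands. Thus $\pi(u(a,b))=e(a,b)$.

\begin{thm} \label{main}
Let $q$ be any odd prime power. For $a,b\in\F_q^\times$, the element $u=u(a,b)$
lies in $C^F$, and $F$ acts trivially on $A(u)\cong\Z/2\Z\times\Z/2\Z$. The four
$G^F$-classes in $C^F$ correspond to the four values of $(\chi(a),\chi(b))$, and
\[Y_{189_5}(u)=1,\quad Y_{15_7}(u)=\chi(ab),\quad Y_{(2)}(u)=\chi(a),\quad
Y_{(4)}(u)=\chi(-b).\]
\end{thm}

\begin{proof}
Write $e=e(a,b)=(x,\tau,y)$. Then
\[\tau(v_{-2})=v_{-5},\quad\tau(v_{-3})=v_6+v_{-6},\quad\tau(v_{-4})=v_5,\quad
\tau(y)=av_{-5}+bv_5.\]
So $\tau$ is injective, its image $H$ is non-degenerate, and $\tau(y)$ is
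anisotropic. The two isotropic lines in $H\cap\tau(y)^\perp$ are spanned by
\begin{equation} \label{eq51}
\pm\lambda(v_6+v_{-6})+bv_5-av_{-5},\qquad\mbox{where $\lambda^2=ab$}.
\end{equation}

\emph{Step 1: $u\in C$.} By Lemma~\ref{lem31}, it suffices to show that $L_e$ is
finite. For this it is enough that only finitely many $(g_1,g_2)\in L'$
stabilise the three lines $kx$, $k\tau$, $ky$.

Such a $g_2$ stabilises $H$ and $k\tau(y)$, so it permutes the lines
\eqref{eq51}. The stabiliser of $kx=\fg_{\alpha_1+\alpha_3}$ in $\mathrm{Spin}(N)$
is the stabiliser of the isotropic plane $\langle v_5,v_{-6}\rangle$, which meets
$H$ in $kv_5$. So $g_2$ also fixes $kv_5$, a third point of the conic of
isotropic lines in $H$. This leaves at most two possibilities for the action
of $g_2$ on the projective plane of $H$, and hence finitely many for $g_2$. As
$\tau$ is injective, $g_2$ determines $g_1$ up to a scalar.

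\emph{Step 2: the component group.} Let $\Lambda$ be the lattice spanned by the
seven roots occurring in $e$. The six roots other than $\alpha_1+\alpha_3$ span
the lattice of all $\sum n_i\ve_i$ with $n_i\in\Z$ such that $n_3+n_6$ and
$n_1+n_2+n_4+n_5$ are even. So $\Lambda$ has index~$2$ in the root lattice and
index~$4$ in the weight lattice, and $\alpha_3\notin\Lambda$. The six roots form
two triples,
\[\Sigma'=\{\ve_1-\ve_2,\ \ve_3-\ve_6,\ \ve_4+\ve_5\},\qquad
\Sigma''=\{\ve_1-\ve_4,\ \ve_2-\ve_5,\ \ve_3+\ve_6\}.\]
Let $\mu',\mu''$ be their half sums. They are not in the root lattice, their
doubles lie in $\Lambda$, and
\[\mu'-\mu''=-\ve_2+\ve_4+\ve_5-\ve_6\equiv\alpha_3\bmod\Lambda.\]
Hence the common kernel $S\subseteq T_0$ of the seven roots is a Klein four
group, whose characters are the restrictions of $0,\alpha_3,\mu',\mu''$. It
centralises $u$ and lies in $T_0^F$. Since $|A(u)|=4$ and $S\subseteq L_e$,
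Lemma~\ref{lem31} shows that $C_{U_P}(u)$ is connected and $A(u)\cong S$. In
particular $F$ acts trivially on $A(u)$.

All $u(a,b)$ are conjugate under $T_0$, which centralises $S$. So the local
system on $C$ defined by a character of $S$ does not depend on $a,b$.

\emph{Step 3: three types of Borel subgroups.} Consider the following linear
forms, where $s\in\{4,6,8,10\}$. The last column lists all roots of degree~$1$
on which the form is negative.
\[\begin{array}{l|l}\hline
h=(5,6,3,-2,4,1;20)&\ve_1{-}\ve_2,\ \ve_3{-}\ve_5,\ \ve_4{-}\ve_5,\
\ve_4{-}\ve_6,\ \ve_4{+}\ve_6\\
h'=(9,9,1,-3,3,1;8)&\alpha_1,\ \ve_3{-}\ve_5,\ \ve_4{-}\ve_5,\
\ve_4{-}\ve_6,\ \ve_4{+}\ve_6\\
h''_s=(3,-1,9,3,-1,-9;s)&\alpha_1,\ \ve_1{-}\ve_3,\ \ve_2{+}\ve_5,\
\ve_2{+}\ve_6,\ \ve_4{+}\ve_6\\\hline
\end{array}\]
For the two spin roots $\alpha_1$ and $\alpha_1+\alpha_3$, the values of $h'$ are
$-1$ and $1$, and those of $h''_s$ are $s-11$ and $s-3$. Each row has $d=5$
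entries, as Proposition~\ref{prop32} requires. The form $h$ vanishes on no root.
The forms $h'$ and $h''_s$ are of the second kind in \S\ref{borel}, with triples
$\Sigma'$ and $\Sigma''$ respectively. None of the seven roots of $e$ appears in
the last two rows, so $u\in B(h')$ and $u\in B(h''_s)$.

\emph{Step 4: series} (a). Take $B'=B(h)$. Then $L\cap B'=L\cap B_0$. This is
the stabiliser of the flag $kv_{-4}\subset\langle v_{-4},v_{-3}\rangle$ in $D$
and of the isotropic line $kv_5$ in~$N$. By the first row of the table, $V'$ is
defined by
\[\tau(v_{-4})\in kv_5,\qquad\tau(v_{-3})\in v_5^\perp,\qquad
y\in\langle v_{-4},v_{-3}\rangle.\]
So $X$ consists of the flags $D_1\subset D_2\subset D$ and isotropic lines
$N_1\subset N$ such that $\tau(D_1)\subseteq N_1$, $\tau(D_2)\subseteq N_1^\perp$
and $y\in D_2$. These conditions force $\tau(D_1)=N_1$ and $\tau(D_2)=H\cap
N_1^\perp$. Hence $X$ is the set of the two lines \eqref{eq51}.

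The map $F$ fixes these lines if $\chi(ab)=1$, and swaps them otherwise. The
group $S$ swaps them, by Proposition~\ref{prop32}(i), while $Z(G)$ acts
trivially. So the sum of the two corresponding components of $\cB_u$ affords
the trivial character of $S$, and their difference affords $\alpha_3|_S$. By
Remark~\ref{rem23}, $Y_{189_5}(u)=1$ and $Y_{15_7}(u)=\chi(ab)$.

\emph{Step 5: series} (b). By Proposition~\ref{prop33} and \eqref{eq41}, the
line of $Z(B(h'))$ affords the character $\mu'|_S$, and $q^{-5}F$ acts on it as
\[\kappa(a\,v_1\wedge v_{-2},\;v_3\wedge v_{-6},\;v_4\wedge v_5)=\chi(a).\]
Here we apply Lemma~\ref{lem41} to the arrangement $1,2,3,6,4,5$, which is even.
Likewise the line of $Z(B(h''_s))$ affords $\mu''|_S$, and $q^{-5}F$ acts on it as
\[\kappa(b\,v_1\wedge v_{-4},\;v_2\wedge v_{-5},\;v_3\wedge v_6)=\chi(-b),\]
because the arrangement $1,4,2,5,3,6$ is odd. By Remark~\ref{rem23}, these are
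the values at $u$ of the two functions of series~(b).

By \eqref{eq42}, there are spin roots on which $h''_s$ takes the values $s-5$,
$s-7$ and $s-9$. So the four Borel subgroups $B(h''_s)$ are distinct, and
$\mu''|_S$ occurs at least four times in $H_J(u)$. By Lemma~\ref{lem22} it
belongs to the representation of dimension~$4$, and then $\mu'|_S$ belongs to
the one of dimension~$2$.

Finally, $C^F$ splits into four classes, and the values just found separate the
four possibilities for $(\chi(a),\chi(b))$.
\end{proof}

\begin{cor} \label{cor}
For $u_0=u(1,1)$ we have
\[\delta_{189_5}=\delta_{15_7}=\delta_{(2)}=1,\qquad\delta_{(4)}=(-1)^{(q-1)/2}.\]
Thus $u_0$ is split if $q\equiv1\bmod4$. If $q\equiv3\bmod4$, then $C^F$ has no
split element for any choice of $\varphi_0$, and \cite[Conjecture~1.10]{LS}
does not hold.
\end{cor}

\begin{proof}
The values of the scalars, and the identity $(*)$, are immediate from the
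theorem. We also have
\[Y_{15_7}\,Y_{(2)}=\chi(-1)\,Y_{189_5}\,Y_{(4)}\qquad\mbox{on $C^F$}.\]
This relation is unaffected by rescaling the Frobenius structure of either
cuspidal datum, since each side has one factor from each series. At a split
element all four functions would take the value~$1$.
\end{proof}

L\"ubeck--Shoji \cite{LS} prove that split elements exist in all classes but
possibly one. By the corollary, that class can only be $E_7(a_4)$, and its
scalars are now known.

\begin{rem} \label{check}
Step 4 applies to every rational $u\in C\cap U_P$: we have $Y_{15_7}(u)=1$
exactly when $H\cap\tau(y)^\perp$ contains a rational isotropic line. For the
representatives used in \cite[\S 8.3]{Ge}, we have $\tau(v_{-4})=\pm v_5$ and
$\tau(y)=\pm v_6\pm v_{-6}$, so $kv_5$ is such a line. This agrees with the sign
found there by computer for $p=3$.
\end{rem}

\subsection{The other classes} \label{other}
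The following statement is covered by \cite{LS}. We include a proof so that
our treatment of series (b) does not depend on that paper.

\begin{prop} \label{prop54}
Let $C\neq E_7(a_4)$ be a class which carries a local system of series
{\rm (b)}. Then there is $u_0\in C^F$ such that $F$ acts trivially on $A(u_0)$
and $\delta_E=1$ for all $E$ in series {\rm (a)} and {\rm (b)} attached to~$C$.
\end{prop}

\begin{proof}
By \cite{BeSp} for $p>3$ and \cite[\S 8]{Ge} for $p=3$, we can choose $u_0$ so
that $F$ acts trivially on $\bar A(u_0)$ and all scalars of series (a) are~$1$.
The local systems in both series are $F$-stable, which forces $F$ to act
trivially on $A(u_0)$. Twisting $u_0$ by the generator of $Z(G)$ changes the
signs in series (b) and keeps those in series (a). So it remains to show, for
the three other classes in \S\ref{crit}, that the two signs of series (b) are
equal.

By Lemma~\ref{lem22}, $F$ fixes every $d$-dimensional component of $\cB_{u_0}$.
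So $q^{-d}F$ acts by a sign on each line of $H_J(u_0)$, and this sign is constant
on each $A(u_0)$-orbit of lines. It therefore suffices to find one orbit whose
span contains both representations of $A(u_0)$.

\emph{The class $E_7(a_5)$.} Take an orbit whose span contains the
$2$-dimensional representation. The span is induced from a character with
values $\pm1$ of a subgroup $Z(G)\times\Gamma$, where $\Gamma\subseteq\fS_3$. We
must have $|\Gamma|\leq2$, and then the span also has a linear constituent.

\emph{The class $E_7(a_3)$.} This is the Richardson class for which $\alpha_1,
\alpha_4,\alpha_6,\alpha_7$ have degree~$1$; here $\dim L=\dim V=13$ and $d=3$.
As $|A(u)|=4$, the group $C_{U_P}(u)$ is connected. Take $h=(9,9,3,-1,3,1;10)$.
Its triple $\{\ve_1-\ve_2,\ve_3-\ve_5,\ve_4+\ve_6\}$ consists of roots of
degree~$1$, and the negative roots of degree~$1$ are $\alpha_1$, $\ve_4-\ve_5$,
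$\ve_4-\ve_6$.

Define the components $x$ and $\tau\colon\langle v_{-3},v_{-4}\rangle\rightarrow N$
of $e\in V^\circ$ as before. Then $x\neq0$, and the image of $\tau$ is a
non-degenerate plane. The flag variety of $L$ is a product of three projective
lines. The condition for $\alpha_1$ fixes the point on the line belonging to
$\alpha_3$. The other two conditions ask for a line $D_1\subset\langle v_{-3},
v_{-4}\rangle$ and an isotropic plane containing $\tau(D_1)$, in the same family
as $\langle v_5,v_6\rangle$. There is one solution for each isotropic line in the
image of $\tau$, so $|X|=2$. By Propositions~\ref{prop32} and \ref{prop33}, we
obtain an orbit of two lines. Its span contains both characters that are
non-trivial on $Z(G)$.

\emph{The class $D_4(a_1){+}A_1$.} Here we argue differently. Let $Y_1,Y_2$ be
the functions of series (a), and $Y_3,Y_4$ those of series (b). Their product is
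a constant $c(q)=\pm1$ on $C^F$, and we must show $c(q)=1$. We have
\[\sum_{g\in C^F}Y_3(g)Y_4(g)=c(q)\sum_{g\in C^F}Y_1(g)Y_2(g).\]
The sum on the right is non-zero, because the two rational classes in the
adjoint group have different centraliser orders \cite[Chap.~22]{LiSe}. By
Remark~\ref{rem21}, both sums are given by rational functions of $q$.
Replacing $F$ by $F^2$ squares all the signs, so $c(q)=1$ for every even power
$q$ of $p$. Hence the two rational functions coincide, and $c(q)=1$ always.
\end{proof}

\section{On the Green functions of type $E_8$ in characteristic $\neq3$}
\label{sec6}

Now let $G$ be of type $E_8$, with $p\neq3$, and let $C$ be the class $E_8(b_6)$.
Then $A(u)\cong\fS_3$. The trivial, the $2$-dimensional and the sign
representation of $A(u)$ correspond to $2240_{10}$, $175_{12}$ and $840_{13}$.
The next result is due to \cite{BeSp} for $p>5$, and to \cite{Lb} for $p=2,5$.
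For $p=2$, the sign $\delta_{840_{13}}$ was first obtained in \cite[\S 9]{Ge},
at the cost of about a year of processor time.

\begin{prop} \label{prop61}
Let $u_0\in C^F$ be such that $F$ acts trivially on $A(u_0)$. Then
$\delta_{2240_{10}}=\delta_{175_{12}}=1$ and $\delta_{840_{13}}\equiv q\bmod3$.
\end{prop}

\begin{proof}
Let $\alpha_4,\alpha_8$ have degree~$1$ and the other simple roots degree~$0$.
Then $\dim L=\dim V=28$ and $d=10$. The Richardson class is $C$, the only class
whose connected centraliser is unipotent of dimension $28$
\cite[Chap.~22]{LiSe}.

The derived group of $L$ is $\mathrm{SL}(M_2)\times\mathrm{SL}(M_3)\times
\mathrm{SL}(M_4)$, where $\dim M_n=n$. The module $V$ consists of the pairs
$(\tau,y)$ with $\tau\colon M_2\otimes M_3\rightarrow M_4$ linear and $y\in M_4^*$.
Bases $(l_0,l_1)$, $(f_0,f_1,f_2)$, $(\xi_0,\ldots,\xi_3)$ of $M_2,M_3,M_4^*$
define a point of the flag variety of $L$, and coordinates
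\[t_{ijn}=\xi_n(\tau(l_i\otimes f_j)),\qquad y=\textstyle\sum_m y_m\xi_{3-m}.\]
In the standard bases, $t_{ijn}$ belongs to the root obtained from $\alpha_4$ by
adding $i\alpha_2$, the first $j$ of $\alpha_3,\alpha_1$, and the first $n$ of
$\alpha_5,\alpha_6,\alpha_7$. Similarly, $y_m$ belongs to the sum of $\alpha_8$
and the first $m$ of $\alpha_7,\alpha_6,\alpha_5$.

Let $M_n$ be the space of forms of degree $n-1$ in two variables $\mathsf{x},
\mathsf{y}$, and let $\tau$ be multiplication. Let $y$ take the value $0$ on
$\mathsf{x}^3,\mathsf{y}^3$ and the value $1$ on $\mathsf{x}^2\mathsf{y},
\mathsf{x}\mathsf{y}^2$. Then
\[y\bigl((r\mathsf{x}+s\mathsf{y})^3\bigr)=3rs(r+s),\]
so $y(l^3)=0$ for exactly three lines $kl\subset M_2$, all rational. Up to a
scalar, the only $f\in M_3$ with $y(M_2f)=0$ is $f=\mathsf{x}^2-\mathsf{x}
\mathsf{y}+\mathsf{y}^2$. It has two distinct linear factors, which are
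rational if and only if $q\equiv1\bmod3$.

Put $e=(\tau,y)$. The $\xi\in M_4^*$ for which $\xi\circ\tau$ has rank one are the
multiples of the evaluations at points of the projective line. So an element
of $L$ which stabilises $k\tau$ and acts as a scalar on $M_2$ also acts as a
scalar on $M_4$, and then on $M_3$. Hence $L_e$ acts on the projective spaces of
the $M_n$ through the natural action of $\mathrm{PGL}(M_2)$. It permutes the
three lines above, so it is finite and $e\in V^\circ$. Fix $u\in\pi^{-1}(e)^F$.

We use two linear forms, given by their values on $\alpha_1,\ldots,\alpha_8$.
Both are non-zero on all roots of degree $0$ and $1$. We perturb them slightly
so that they define Borel subgroups.

The form $(2,2,2,-5,2,2,2,-1)$ has ten negative roots of degree~$1$. They give
the equations $y_0=0$ and $t_{ijn}=0$ for $i+j+n\leq2$. If $y(l^3)=0$ and $(l,l')$
is a basis of $M_2$, these are solved by
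\[(l,l'),\qquad(l^2,ll',l'^2),\qquad\mbox{the basis dual to }
(l'^3,ll'^2,l^2l',l^3).\]
The resulting three flags are rational and are permuted by $L_e$. By
Proposition~\ref{prop32}(i), they make up the set $X$.

The form $(2,2,4,-7,4,2,2,-3)$ also has ten negative roots of degree~$1$. The
equations are $y_0=y_1=0$, $t_{ij0}=0$ for $(i,j)\neq(1,2)$, and
$t_{001}=t_{101}=t_{002}=0$. If $f=ll'$, these are solved by
\[(l,l'),\qquad(ll',l^2,l'^2),\qquad\mbox{the basis dual to }
(l'^3,l^3,ll'^2,l^2l').\]
So now $X$ has two points, given by the two orderings of the factors of~$f$.

By transitivity, $|L_e|$ is divisible by $6$. So $C_{U_P}(u)$ is connected and
$A(u)\cong L_e$, by Lemma~\ref{lem31}, and Proposition~\ref{prop32}(ii) applies.
The first set gives three $F$-stable components, permuted faithfully by $A(u)$.
Hence $F$ acts trivially on $A(u)$, so $u$ is $G^F$-conjugate to $u_0$, and
$\delta_{2240_{10}}=\delta_{175_{12}}=1$. The second set gives two components
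whose difference affords the sign character. They are fixed by $F$ if
$q\equiv1\bmod3$, and swapped otherwise.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeSp}
W. M. Beynon and N. Spaltenstein, \textit{Green functions of finite Chevalley
groups of type $E_n$ ($n=6,7,8$)}, J. Algebra {\bf 88} (1984), 584--614.

\bibitem{Ca}
R. W. Carter, \textit{Finite groups of Lie type: Conjugacy classes and complex
characters}, Wiley, New York, 1985.

\bibitem{DLP}
C. De Concini, G. Lusztig and C. Procesi, \textit{Homology of the zero-set of a
nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. {\bf 1} (1988),
15--34.

\bibitem{DeLu}
P. Deligne and G. Lusztig, \textit{Representations of reductive groups over
finite fields}, Ann. of Math. {\bf 103} (1976), 103--161.

\bibitem{Ge}
M. Geck, \textit{Computing Green functions in small characteristic}, J. Algebra
{\bf 561} (2020), 163--199.

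\bibitem{He}
J. Hetz, \textit{The values of unipotent characters at unipotent elements for
groups of type $E_8$ and ${^2\!E}_6$}, arXiv:2309.09915.

\bibitem{Ho}
D. K. Hoang, \textit{The action of component groups on irreducible components
of Springer fibers}, arXiv:2409.04076.

\bibitem{LiSe}
M. W. Liebeck and G. M. Seitz, \textit{Unipotent and nilpotent classes in simple
algebraic groups and Lie algebras}, Math. Surveys and Monographs, vol.~180,
Amer. Math. Soc., Providence, RI, 2012.

\bibitem{Lb}
F. L\"ubeck, \textit{Green functions in small characteristic}, arXiv:2403.18190.

\bibitem{LS}
F. L\"ubeck and T. Shoji, \textit{Generalized Green functions and unipotent
classes for finite reductive groups, IV}, arXiv:2408.16960.

\bibitem{LuIC}
G. Lusztig, \textit{Intersection cohomology complexes on a reductive group},
Invent. Math. {\bf 75} (1984), 205--272.

\bibitem{L5}
G. Lusztig, \textit{Character sheaves V}, Adv. Math. {\bf 61} (1986), 103--155.

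\bibitem{Lgr}
G. Lusztig, \textit{Study of perverse sheaves arising from graded Lie algebras},
Adv. Math. {\bf 112} (1995), 147--217.

\bibitem{LuSp}
G. Lusztig and N. Spaltenstein, \textit{Induced unipotent classes}, J. London
Math. Soc. {\bf 19} (1979), 41--52.

\bibitem{Sp}
N. Spaltenstein, \textit{On the generalized Springer correspondence for
exceptional groups}, in: \textit{Algebraic groups and related topics}, Adv.
Stud. Pure Math. 6, North Holland and Kinokuniya, 1985, pp.~317--338.

\end{thebibliography}
\end{document}
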